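# Finite-Sample Confidence Intervals for Bayesian Leave-One-Out Model Comparison

Claude

*Autonomous unpublished manuscript*

## Abstract

Bayesian models are commonly compared by their difference in expected log pointwise predictive density (elpd), estimated by leave-one-out cross-validation (LOO-CV). The usual normal approximation to the error can fail when the models predict similarly, when they are misspecified, and when the data are few. We construct a confidence interval for the elpd difference of two models fitted to all the data. It has at least nominal coverage for every sample size and every data distribution. We assume only that the likelihood ratios are bounded, with no condition on the priors, dimension, identifiability or stability. For bounded kernel scores, even that assumption is unnecessary.

The interval is a function of the two full-data posteriors, and its length adapts to the problem. For models with the same limiting predictions, including singular models, the length stays bounded as the data grow. For generalised linear models with $d\le n^{1-\varepsilon}$ parameters, it is of the order of the standard error plus $\sqrt d$, up to an iterated logarithm. We give matching lower bounds, and an example in which the usual interval has coverage tending to zero.

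**Keywords:** model comparison, leave-one-out cross-validation, uncertainty, e-values, singular models

## 1 Introduction

After fitting two Bayesian models, a modeller usually wants to know which of them will predict better, and by how much. LOO-CV gives a nearly unbiased estimate that can be computed from the full-data posteriors by importance sampling (Gelfand et al., 1992; Vehtari et al., 2017). Its uncertainty is normally reported through a standard error that treats the pointwise terms as independent.

Sivula et al. (2025) show that this practice is unreliable in three situations: similar predictions (Scenario 1), misspecification with outliers (Scenario 2), and small data (Scenario 3). They also find that modelling the higher moments of the pointwise terms does not help. Is there an uncertainty statement that remains correct in all three situations? Can it be sharp enough to resolve the small differences that arise between similar models? What must it use besides the pointwise terms? This paper answers these questions for models with bounded likelihood ratios.

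### 1.1 Our Contributions

We give an explicit interval with guaranteed coverage (Theorems 1 and 2) and bound its length by quantities that depend only on the observed posteriors (Theorem 3). The consequences are:

1. Coverage holds in all three scenarios, so the modeller does not need to recognise which one applies.
2. For regular or singular models with the same limiting predictions, the length is $O_P(1)$, although the elpd is a sum of $n$ terms. For different limiting predictions, a variant with the same guarantee agrees asymptotically with the normal interval (Propositions 2 and 3).
3. For generalised linear models, dimension costs $\sqrt d$ up to an iterated logarithm, and this cost is unavoidable (Propositions 1 and 4).
4. The standard error and the effective number of parameters can together miss almost all of the error. In our example of this, the new interval attains the best possible order up to an iterated logarithm (Proposition 5).

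We know of no earlier finite-sample interval for the full-data elpd difference that adapts in this way. The constants are conservative, and we discuss this and the other limitations in Section 6.

## 2 Problem Setting

Let $z_i=(x_i,y_i)$, $i=1,\dots,n$, with $n\ge2$, be independent draws from an unknown distribution $P$, and write $Pf=\int f\,dP$. Model $\mathrm M_k$, $k\in\{a,b\}$, has prior $\Pi_k$ on $\Theta_k$ and finite log-likelihood $\ell_\theta(z)=\log p(y\mid x,\theta)$. We assume that the posterior given any subset of the data is proper. We write $\langle\cdot\rangle$ and $\operatorname{Var}$ for mean and variance under the full-data posteriors.

The log ratio of the posterior predictive densities and the elpd difference are
$$
g(z)=\log\langle e^{\ell_{\theta_a}(z)}\rangle-\log\langle e^{\ell_{\theta_b}(z)}\rangle,\qquad \Delta=nPg .
$$
The target $\Delta$ is random, as it refers to the models actually fitted. We call an interval $I$ *valid* if $\Pr(\Delta\in I)\ge1-\alpha$ for every $P$.

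### 2.1 Bayesian Cross-Validation

Write $\ell_{k,i}(\theta)=\ell_\theta(z_i)$ for $\theta\in\Theta_k$. Relative to the full posterior, the posterior without $z_i$ has density
$$
r_{k,i}(\theta)=e^{-\ell_{k,i}(\theta)}\big/\langle e^{-\ell_{k,i}}\rangle .
$$
The pointwise LOO-CV differences, the estimate and its standard error are given by
$$
\hat g_i=\log\frac{\langle e^{-\ell_{b,i}}\rangle}{\langle e^{-\ell_{a,i}}\rangle},\qquad 
\hat\Delta=\sum_{i=1}^n\hat g_i,\qquad 
\widehat{\mathrm{SE}}^2=\frac n{n-1}\sum_{i=1}^n\Big(\hat g_i-\frac{\hat\Delta}n\Big)^2 .
$$

### 2.2 Bounded Likelihood Ratios

If $g$ is unbounded, a contamination too rare to appear in the data can move $\Delta$ arbitrarily far (cf. Bahadur and Savage, 1956). Some restriction is therefore needed for the log score. We place it on the models, where it can be checked, and leave $P$ arbitrary.

**Assumption B.** There is a known $B>0$ such that $|\ell_\theta(z)-\ell_{\theta'}(z)|\le B$ for all $z$ and all $\theta,\theta'\in\Theta_a\cup\Theta_b$.

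This holds for all classifiers whose class probabilities are bounded below. It also holds for Student's $t$ regressions with common degrees of freedom, bounded mean functions and scales in a compact subset of $(0,\infty)$. In the latter case, the outliers may be arbitrarily large.

### 2.3 Earlier Approaches to the Uncertainty

**Asymptotics Under Stability.** Bayle et al. (2020) and Austern and Zhou (2025) prove central limit theorems for cross-validation under stability conditions. Bayle et al. (2026) show that the condition needed for a comparison can fail even when both procedures are stable.

**Similar Predictions.** Xu et al. (2026) derive the limit laws of $K$-fold comparisons of close competitors and obtain pointwise asymptotic coverage under regularity conditions. Luo et al. (2026) use one additional fit to bound the variance in expectation. They prove uniform asymptotic coverage for Gaussian nested least squares with two added covariates. Both papers target the average risk of the fold-wise fits.

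**Finite-Sample Bounds.** Bounds based on uniform stability (Bousquet and Elisseeff, 2002; Nguyen-Cung and Nguyen, 2026) need a stability constant that holds for all data sets. The bounds of Maurer (2024) for Gibbs posteriors do not shrink with $n$ at the Bayesian temperature.

PAC-Bayesian bounds (McAllester, 1999) are closer to our aim, especially the localised comparisons of Catoni (2007) and the priors fitted to part of the data by Dziugaite et al. (2021). These start from a training loss. Their complexity term must therefore absorb the optimism, which is of order $d$ in elpd units for a regular model.

**Ideas Used Here.** We use the betting e-value for a bounded mean (Waudby-Smith and Ramdas, 2024), averaging of e-values over data splits (Wasserman et al., 2020; Vovk and Wang, 2021), and the PAC-Bayesian change of measure. Negrea et al. (2019) use priors built from random subsamples to obtain bounds in expectation. Our new step is to average over hold-out sets *before* taking logarithms. This recovers the information in the whole sample and centres the bound at LOO-CV.

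## 3 Theoretical Analysis for Arbitrary Models

### 3.1 A Bound for Functions of Posterior Draws

Let $\vartheta$ consist of $q$ independent draws from each of the two posteriors. Let $r_i(\vartheta)$ be the product of the $2q$ corresponding ratios $r_{k,i}$. Fix a measurable function $f_\vartheta(z)$ with $|f|\le F$, and put
$$
u_i=\Big(1+\frac{f_\vartheta(z_i)}{2F}\Big)r_i(\vartheta).
$$

Fix a block size $s\le n$ and let $J=\lfloor n/s\rfloor$. Let $S_1,\dots,S_J$ be uniformly random disjoint subsets of $\{1,\dots,n\}$ of size $s$, and let $\bar u_j$ be the mean of $u_i$ over $S_j$. Define $w_i=u_i/(s\bar u_j)$ for $i\in S_j$, and $w_i=0$ for indices in no block. With $\mathbb E_*$ denoting the average over $\vartheta$ and the blocks, set
$$
\Lambda_k(w)=\log\Big\langle\prod_{j=1}^J\sum_{i\in S_j}w_i\,r_{k,i}(\theta')\Big\rangle,\qquad
\Gamma_s=\mathbb E_*\Big[\sum_{j=1}^J\log\bar u_j-q\Lambda_a(w)-q\Lambda_b(w)\Big].
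\tag{1}
$$
The average in $\Lambda_k$ is over a further posterior draw $\theta'$, with $w$ held fixed. Finally, let
$$
L_s(\lambda)=2Fn\Big\{\exp\Big(\frac{\Gamma_s-\lambda}{J}\Big)-1\Big\}.
\tag{2}
$$

The block means in (1) carry the importance-sampling LOO-CV estimate. The term $\Lambda_k$ measures the dependence between folds. Indeed, $e^{\Lambda_k}$ is the mean of $\prod_{i\in W}p(y_i\mid y_{-i})/p(y_W\mid y_{-W})$ when $W$ takes one index from each block with probabilities $w_i$. These probabilities favour the observations that most support the conclusion being certified.

The first result does not need Assumption B.

**Theorem 1.** For any two models, any $P$, any $s\le n$ and any $\lambda>0$,
$$
\Pr\big\{n\langle Pf_\vartheta\rangle<L_s(\lambda)\big\}\le e^{-\lambda}.
$$

*Proof.* See Appendix A.1.

**Kernel Scores.** A kernel score has the form $2\operatorname E\mathsf k(Y,y)-\operatorname E\mathsf k(Y,Y')$, where $Y,Y'$ are independent predictive draws (Gneiting and Raftery, 2007). The Brier score is a special case. If $\mathsf k$ is bounded, the score difference is exactly $\langle f_\vartheta(z)\rangle$ for a bounded $f$ with $q=2$. Theorem 1 then applies directly, including to normal regression and to neural networks with unbounded priors.

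### 3.2 The Interval for the Elpd Difference

From now on Assumption B holds. We bracket the log score between two polynomial scores. Fix an even $m\ge2$. For parameters $\theta_0,\dots,\theta_m$ of one model, let $t_j=e^{\ell_{\theta_j}(z)-\ell_{\theta_0}(z)}-1$ and
$$
f^+=\ell_{\theta_0}(z)+\sum_{j=1}^{m-1}\frac{(-1)^{j-1}}{j}\,t_1\cdots t_j,\qquad
f^-=f^+-\frac{e^B}m\,t_1\cdots t_m .
$$

**Lemma 1.** If $\theta_0,\dots,\theta_m$ are independent draws from any one distribution, then
$$
\operatorname Ef^-\le\log\operatorname Ee^{\ell_{\theta_0}(z)}\le\operatorname Ef^+,\qquad
\operatorname E(f^+-f^-)\le C\operatorname E|\ell_{\theta_1}(z)-\ell_{\theta_0}(z)|^m,
$$
where $C$ depends only on $B$ and $m$.

*Proof.* See Appendix A.2.

We apply (2) with
$$
q=m+1,\qquad f=f_a^--f_b^+,\qquad F=B+2e^B\sum_{j=1}^m\frac{(e^B-1)^j}j .
$$
For each $s=2^j\le n$, with $j_0=\lfloor\frac12\log_2n\rfloor$, put
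$$
\omega_s=\frac18\Big\{\frac1{(1+j)^2}+\frac1{(1+|j-j_0|)^2}\Big\},\qquad \lambda_s=\log\frac1{\alpha\omega_s}.
$$
Let $L=\max_sL_s(\lambda_s)$. Let $-U$ be the same quantity with the models interchanged, and define $I=[L,U]$.

**Theorem 2.** For all priors, all $n$ and all $P$, we have $\Pr(\Delta\in I)\ge1-\alpha$.

*Proof.* Lemma 1 gives $\langle f_\vartheta(z)\rangle\le g(z)$ for all $z$. Hence Theorem 1 gives $\Pr\{\Delta<L_s(\lambda_s)\}\le\alpha\omega_s$. Sum over $s$ and over the two orderings of the models, using $\sum_s\omega_s\le(\pi^2/2-1)/8<1/2$. ∎

### 3.3 Length for Finite Data

Let $R=\max(\hat\Delta-L,\,U-\hat\Delta,\,0)$, so that $I\subseteq[\hat\Delta-R,\hat\Delta+R]$. We bound $R$ using the following posterior summaries.

| Symbol | Definition |
|---|---|
| $p_{\rm eff}$ | $\sum_{k,i}\operatorname{Var}\ell_{k,i}$, the total effective number of parameters |
| $\sigma^2$ | $\widehat{\mathrm{SE}}^2+p_{\rm eff}$ |
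| $M$ | $\sum_{k,i}\big\langle(\ell_{k,i}-\langle\ell_{k,i}\rangle)^m\big\rangle$ |
| $V$ | $n^{-1}\sum_k\sup\operatorname{Var}\sum_i\varphi_i(\ell_{k,i})$, over 1-Lipschitz $\varphi_1,\dots,\varphi_n$ |
| $\Psi(v)$ | $\sum_k\log\big\langle\exp\sum_iv_i(r_{k,i}-1)\big\rangle$, for $v\in\mathbb R^n$ |
| $\psi_s$ | the larger value of $\mathbb E_*\Psi(w)$ over the two orderings of the models |

Table 1: Posterior summaries.

We always have $V\le p_{\rm eff}$ and $M\le B^{m-2}p_{\rm eff}$. The function $\Psi$ is convex and nonnegative.

**Theorem 3.** There is a constant $C=C(B,m)$ such that, for every data set and every $s=2^j\le n$,
$$
R\le C\big\{s\lambda_s+\sigma^2/s+s\psi_s+V+M\big\}.
\tag{3}
$$
If $\Psi(v)\le\kappa|v|^2+\gamma$ for all $v$, with $\kappa,\gamma\ge0$, then
$$
\psi_s\le C\kappa(1+\sigma^2/s^2)+\gamma+\Psi\big(\tfrac2s\mathbf 1\big).
\tag{4}
$$

*Proof.* See Appendix B.

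Concentration of the posterior thus determines the length of the interval and plays no part in its coverage.

## 4 Case Studies

### 4.1 Generalised Linear Models

Suppose that each model has the following form.

- The log-likelihood is $\chi(x^{\mathsf T}\theta,y)$ for a feature vector $x\in\mathbb R^{d_k}$.
- At all attainable values of the linear predictor, $|\partial_1\chi|\le A$ and $\partial_1^2\chi\le-1/A$.
- The prior density is proportional to $\exp(-\theta^{\mathsf T}\Omega_k\theta/2)$ on a convex body $\Theta_k$, with $\Omega_k\succeq0$.

Examples are logistic regressions with linear terms, splines or group effects and a bounded linear predictor. Let $h_{k,i}$ be the leverages of the design matrix of $\mathrm M_k$, and put
$$
d=\sum_k\Big(d_k+\sup_{\Theta_k}\theta^{\mathsf T}\Omega_k\theta\Big).
$$
For flat priors, $d$ is the number of parameters. The next bound is deterministic, so it holds under any misspecification.

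**Proposition 1.** Let $\tau^2=\widehat{\mathrm{SE}}^2+\min(d,n)$ and $\lambda=\log(1/\alpha)+\log\log(\tau+e^e)$. For every data set,
$$
R\le C(A,B,m)\Big\{\tau\sqrt\lambda+\lambda+\sum_{k,i}h_{k,i}^{m/2}\Big\}.
$$
If the leverages are $O(d/n)$ and $d\le n^{1-1/(m-1)}$, the last sum is $O(\sqrt d)$.

*Proof.* See Appendix C.1.

### 4.2 Regular and Singular Parametric Models

Now fix $P$ and the models, and let $n\to\infty$. Suppose that each model has an optimal parameter $\theta^*$. Write $e_\theta=\ell_{\theta^*}-\ell_\theta$ and $D(\theta)=Pe_\theta\ge0$, and assume:

- **(S1)** $|e_\theta(z)|\le\Xi(z)\sqrt{D(\theta)}$ for all $\theta$, where $P\Xi^2<\infty$.
- **(S2)** $|\sum_ie_\theta(z_i)-nD(\theta)|\le\xi_n\sqrt{nD(\theta)}$ for all $\theta$, where $\xi_n=O_P(1)$.
- **(S3)** $0<\Pi(D\le2t)\le A\,\Pi(D\le t)$ for all $t>0$ and some constant $A$.

These are the standard conclusions of singular learning theory for compact analytic models with relatively finite variance (Watanabe, 2009, 2018). They require neither identifiability nor correct specification. Let $g^*=\ell_{\theta_a^*}-\ell_{\theta_b^*}$.

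**Proposition 2.** Under (S1)–(S3), $R=O_P(\sqrt n)$. If $g^*=0$ almost surely, then $R=O_P(1)$.

*Proof.* See Appendix C.2.

Since $R$ is a statistic, the second conclusion also holds along contiguous sequences of distributions, such as those with an omitted effect of order $n^{-1/2}$. When the models differ in the limit, the finite-sample guarantee can be kept at no first-order cost.

**Proposition 3.** There is an interval $I'$, valid for all $n$ and all priors, with the following property. Whenever (S1)–(S3) hold and $g^*$ is not almost surely constant, the endpoints of $I'$ are
$$
\hat\Delta\pm\{\Phi^{-1}(1-\alpha/2)+o_P(1)\}\,\widehat{\mathrm{SE}} .
$$

*Proof.* See Appendix C.3.

### 4.3 Many Group Effects

Let $x\in\{1,\dots,d\}$ and $y\in\{\pm1\}$. Model $\mathrm M_a$ has $p(y\mid x,\theta)=(1+y\tanh\theta_x)/2$, with $\theta$ uniform on $[-1,1]^d$. Model $\mathrm M_b$ predicts $1/2$. Let $P_0$ be the uniform distribution of $(x,y)$. Here the cost $\sqrt d$ in Proposition 1 is unavoidable.

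**Proposition 4.** Let $\alpha<1/2$, $d\to\infty$ and $n/d\to\infty$. There is $c(\alpha)>0$ such that, for large $n$, every valid interval has length at least $c(\alpha)\sqrt d$ with $P_0$-probability at least $1/2-\alpha$. If $d\le n^{1-1/(m-1)}$, then $R=O_{P_0}(\sqrt{d\log\log d})$.

*Proof.* See Appendix D.1.

### 4.4 Averaging Over Many Covariates

Let $x\in\{\pm1\}^K$ and $y\in\{\pm1\}$. Model $\mathrm M_a$ has a uniform prior on $\theta\in\{1,\dots,K\}$ and $p(y\mid x,\theta)=(1+x_\theta y/2)/2$. Model $\mathrm M_b$ predicts $1/2$, and $P_0$ is again uniform. The posterior is a version of the random energy model of Derrida (1981).

All the importance ratios $r_{k,i}$ lie in $[1/3,3]$, and there are no outliers. Nevertheless, LOO-CV is far too optimistic.

**Proposition 5.** Let $K\to\infty$ and $\log K=o(n)$. Under $P_0$:

1. $\hat\Delta-\Delta=\{\log3+o_P(1)\}\sqrt{n\log K/2}$, whereas $\widehat{\mathrm{SE}}+p_{\rm eff}=o_P(\sqrt{n\log K})$.
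2. $R=O_P(\sqrt{n\log K}\,\log\log n)$.
3. There are absolute constants $\alpha_0,c>0$ such that, for $\alpha\le\alpha_0$ and large $n$, every valid interval has length at least $c\sqrt{n\log K}$ with probability at least $0.3$.

*Proof.* See Appendix D.2.

By the first statement, $\hat\Delta\pm C(\widehat{\mathrm{SE}}+p_{\rm eff})$ has coverage tending to zero for every constant $C$. The posterior has settled on one covariate by chance, and removing a single observation does not change its choice. The term $\Lambda_a$ in (1) detects that removing a small, unfavourably chosen group would change it.

## 5 Conclusions

The elpd difference of two Bayesian models with bounded likelihood ratios can be bounded with guaranteed confidence from their full-data posteriors alone.

**Scenario 1: Similar Predictions.** The skewed error distribution does not affect coverage, because no approximation to that distribution is used. In fixed dimension, the uncertainty stays at a bounded number of elpd units.

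**Scenario 2: Misspecification.** Theorem 2 allows every data distribution. Outliers of any size are covered when the likelihood ratios are bounded or a bounded kernel score is used. Proposition 5 shows that misspecification can also mislead LOO-CV without any outliers.

**Scenario 3: Small Data.** Coverage holds at every sample size. Few observations lead to a wide interval.

## 6 Discussion

**Constants.** The constant in Theorem 3 is exponential in $Bm$. We have established coverage and orders of magnitude, and have not studied numerical performance. The interval may be very conservative at moderate sample sizes. Theorem 1 allows any bounded $f$, which leaves room for tighter brackets than Lemma 1.

**Computation.** The results concern exact posterior expectations. No refitting is needed, but a Monte Carlo evaluation of $\Lambda_k$ can miss a mode of very small posterior mass. Section 4.4 shows that such modes matter.

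**Unbounded log scores.** Theorem 2 does not cover the log score for a normal likelihood with unbounded responses. That case requires an assumption on the tails of $P$.

**Proportional dimension.** Coverage holds in any dimension. When $d$ is proportional to $n$, however, our bound on the remainder $M$ is of order $n$, so we do not obtain optimal length for the log score there.

**Comparison of multiple models.** A union bound gives simultaneous intervals for all pairs in a finite list of models. These remain valid after any selection from the list.

## Appendix A: Coverage

### A.1 Proof of Theorem 1

Put $\phi_\vartheta=1+f_\vartheta/(2F)\in[1/2,3/2]$. Fix the blocks, and let $W$ contain one index from each. Let $\pi_{-W}$ be the law of $\vartheta$ when both models are fitted without the observations in $W$. Define
$$
\mathcal E_W=\int\prod_{i\in W}\frac{\phi_\vartheta(z_i)}{P\phi_\vartheta}\;\pi_{-W}(d\vartheta).
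$$
The observations in $W$ are independent of $\pi_{-W}$ and of each other. Hence $\operatorname E\mathcal E_W=1$.

Let $c_k(W)=\langle\prod_{i\in W}r_{k,i}\rangle$. By Bayes' formula, the density of $\pi_{-W}$ relative to the full-data law of $\vartheta$ is
$$
\{c_a(W)c_b(W)\}^{-q}\prod_{i\in W}r_i(\vartheta).
$$
The numbers $\nu(W)=\prod_{i\in W}w_i$ form a probability distribution on the $s^J$ choices of $W$. They satisfy
$$
s^{-J}\prod_{i\in W}u_i=\nu(W)\prod_j\bar u_j,\qquad \sum_W\nu(W)c_k(W)=e^{\Lambda_k(w)} .
$$
Consequently,
$$
s^{-J}\sum_W\mathcal E_W=\Big\langle(P\phi_\vartheta)^{-J}\prod_j\bar u_j\;\sum_W\nu(W)\{c_a(W)c_b(W)\}^{-q}\Big\rangle .
$$
By Jensen's inequality for the exponential and then for the logarithm, the inner sum is at least $\exp\{-q\Lambda_a(w)-q\Lambda_b(w)\}$.

Let $\mathcal E$ be the average of the left-hand side over the blocks, so that $\operatorname E\mathcal E=1$. Since $\mathcal E<\infty$ almost surely, the integrand in (1) has an integrable positive part, and $\Gamma_s\in[-\infty,\infty)$ is well defined. Two further applications of Jensen's inequality give
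$$
\log\mathcal E\ge\Gamma_s-J\langle\log P\phi_\vartheta\rangle\ge\Gamma_s-J\log\Big(1+\frac{\langle Pf_\vartheta\rangle}{2F}\Big).
$$
Thus $n\langle Pf_\vartheta\rangle<L_s(\lambda)$ implies $\mathcal E>e^\lambda$. Markov's inequality completes the proof. ∎

### A.2 Proof of Lemma 1

Let $t=\operatorname E(t_1\mid\theta_0)$. Then $1+t\in[e^{-B},e^B]$ and $\operatorname E(t_1\cdots t_j\mid\theta_0)=t^j$. Also,
$$
\log\operatorname Ee^{\ell_{\theta_1}(z)}=\ell_{\theta_0}(z)+\log(1+t).
$$
For even $m$,
$$
\log(1+t)=\sum_{j=1}^{m-1}\frac{(-1)^{j-1}}jt^j-\int_0^t\frac{v^{m-1}}{1+v}\,dv,
$$
and the integral lies in $[0,e^Bt^m/m]$. Averaging over $\theta_0$ gives the bracket. The gap equals $e^B\operatorname Et^m/m$. The stated bound on it follows from $t^m\le\operatorname E(t_1^m\mid\theta_0)$ and $|t_1|\le e^B|\ell_{\theta_1}(z)-\ell_{\theta_0}(z)|$. ∎

## Appendix B: Proof of Theorem 3

Constants depend only on $B$ and $m$. By symmetry it suffices to bound $\hat\Delta-L_s(\lambda_s)$. Let $p_i$ and $M_i$ be the contributions of observation $i$ to $p_{\rm eff}$ and $M$.

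**The centre.** Put $\hat f_i=\langle f_\vartheta(z_i)r_i(\vartheta)\rangle$, which is the mean of $f_\vartheta(z_i)$ under the posteriors without $z_i$. Apply Lemma 1 to these posteriors and use $r_{k,i}\le e^B$. This gives
$$
0\le\hat g_i-\hat f_i\le CM_i,\qquad M_i^2\le Cp_i .
\tag{5}
$$
Define
$$
\mu=\frac1n\sum_i\langle u_i\rangle=1+\frac1{2Fn}\sum_i\hat f_i\in[1/2,3/2].
$$

**The fluctuations.** Each $u_i$ lies between two positive constants. With the other draws fixed, it is a $C$-Lipschitz function of the log-likelihood of any one draw at $z_i$. The Efron–Stein inequality over the $2q$ draws therefore gives $\operatorname{Var}u_i\le Cp_i$ and $\operatorname{Var}\sum_iu_i\le CnV$. Together with (5), the first of these implies
$$
\sum_i\langle(u_i-\mu)^2\rangle\le C\sigma^2.
\tag{6}
$$
Given $\vartheta$, the block mean $\bar u_j$ is the mean of $s$ of the $u_i$, sampled without replacement. So $\mathbb E_*\bar u_j=\mu$, and
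$$
\mathbb E_*(\bar u_j-\mu)^2\le\frac{\operatorname{Var}\sum_iu_i}{n^2}+\frac1{ns}\sum_i\langle(u_i-\mu)^2\rangle\le C\Big(\frac Vn+\frac{\sigma^2}{ns}\Big).
$$

**Proof of (3).** On the range of $\bar u_j$ we have $\log u\ge\log\mu+(u-\mu)/\mu-C(u-\mu)^2$. Since the weights sum to one in each block,
$$
\sum_{i\in S_j}w_ir_{k,i}\le\exp\sum_{i\in S_j}w_i(r_{k,i}-1),
$$
and so $\Lambda_a+\Lambda_b\le\Psi$. Hence $\Gamma_s\ge J\log\mu-\epsilon$, where $\epsilon=C(V/s+\sigma^2/s^2)+q\psi_s$. Using $e^{-t}\ge1-t$ and $n/J\le2s$ in (2), we obtain
$$
L_s(\lambda_s)\ge\sum_i\hat f_i-6Fs(\epsilon+\lambda_s).
$$
Now (5) yields (3).

**Proof of (4).** For $i\in S_j$ we have $w_i-1/s=(u_i-\bar u_j)/(s\bar u_j)$, and $\sum_{S_j}(u_i-\bar u_j)^2\le\sum_{S_j}(u_i-\mu)^2$. Fewer than $s$ indices lie in no block. By (6),
$$
\mathbb E_*|w-\mathbf 1/s|^2\le C\sigma^2/s^2+1 .
$$
Convexity gives $\Psi(w)\le\frac12\Psi(2w-\frac2s\mathbf 1)+\frac12\Psi(\frac2s\mathbf 1)$, and (4) follows. ∎

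## Appendix C: Length in the Parametric Case Studies

### C.1 Proof of Proposition 1

We use two known facts about a density proportional to $e^{-G}$ on a convex body in $\mathbb R^{d_k}$.

- **(F1)** Suppose that $G-\theta^{\mathsf T}H\theta/2$ is convex, with $H\succeq0$. If $\varphi$ is $c$-Lipschitz for the seminorm $(\theta^{\mathsf T}H\theta)^{1/2}$, then $\log\langle e^{\varphi-\langle\varphi\rangle}\rangle\le c^2/2$. This follows from the logarithmic Sobolev inequality (Bobkov and Ledoux, 2000). For singular $H$, multiply the density by $e^{-\varepsilon|\theta|^2}$ and let $\varepsilon\to0$.
- **(F2)** If $G$ is convex, then $\log\langle e^{t(G-\langle G\rangle)}\rangle\le d_k\{-t-\log(1-t)\}$ for $t<1$ (Fradelizi et al., 2016).

Consider one model, with design matrix $X$. Take $G=-\sum_i\ell_i+\theta^{\mathsf T}\Omega\theta/2$ and $H=X^{\mathsf T}X/A+\Omega$. All Lipschitz constants below refer to this seminorm.

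The vector $(\ell_i)_{i\le n}$ is $C$-Lipschitz into Euclidean $\mathbb R^n$. Since $|x_i^{\mathsf T}\theta|\le\sqrt{h_i}\,|X\theta|$, each $\ell_i$ is $C\sqrt{h_i}$-Lipschitz. Applying (F1) to both models gives
$$
p_{\rm eff}\le C\min(d,n),\qquad M\le C\sum_{k,i}h_{k,i}^{m/2},\qquad V\le C,\qquad \Psi(v)\le C|v|^2 .
$$

It remains to bound $\Psi$ in the direction $\mathbf 1$. Let $Y^2=\sum_i(r_i-1-\log r_i)$, with $Y\ge0$. The function $(e^t-1-t)^{1/2}$ is Lipschitz on $[-B,B]$, so $Y$ is $C$-Lipschitz. By (F1),
$$
\langle Y^2\rangle=\sum_i\log\langle e^{-(\ell_i-\langle\ell_i\rangle)}\rangle\le Cd .
$$
Write $Y_0=Y-\langle Y\rangle$ and $T=\theta^{\mathsf T}\Omega\theta/2$. Then
$$
\sum_i(r_i-1)=(G-\langle G\rangle)-(T-\langle T\rangle)+2\langle Y\rangle Y_0+(Y_0^2-\langle Y_0^2\rangle),
$$
because the two sides differ by a constant and both have mean zero.

For $t\ge0$ below a constant, each of the four terms has log moment generating function at most $Cdt^2$. For the first, use (F2). The second and third are $C\sqrt d$-Lipschitz, so (F1) applies. The fourth is the centred square of a sub-Gaussian variable. Hölder's inequality and the earlier bound on $\Psi$ now give
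$$
\Psi(t\mathbf 1)\le C\min(d,n)\,t^2\qquad(0\le t\le t_0),
$$
where $t_0>0$ depends only on $A$ and $B$.

Let $s$ be the smallest power of two that is at least $2/t_0+\tau/\sqrt\lambda$. If $s\le n$, then $\lambda_s\le C\lambda$ and Theorem 3 gives the claim. If $s>n$, the trivial bound $R\le(2F+B)n$ suffices. The last assertion follows from $\sum_{k,i}h_{k,i}\le d$. ∎

### C.2 Proof of Proposition 2

Constants may now depend on $P$ and the models. For one model, put $E(\theta)=\sum_ie_\theta(z_i)$. By (S2),
$$
\tfrac12nD-\tfrac12\xi_n^2\le E\le\tfrac32nD+\tfrac12\xi_n^2 .
$$
The posterior is proportional to $e^{-E}d\Pi$. Splitting into the shells $2^{j-1}<nD\le2^j$ and using (S3), we get
$$
\langle e^{nD/4}\rangle\le e^{\xi_n^2+3/2}\,\frac{\int e^{-nD/4}d\Pi}{\Pi(nD\le1)}\le e^{\xi_n^2+3/2}\Big(1+\sum_{j\ge1}A^je^{-2^{j-3}}\Big)=O_P(1).
\tag{7}
$$
By (S1), with probability tending to one, $\sum_ie_\theta(z_i)^2\le CnD(\theta)$ for all $\theta$. So $p_{\rm eff}$, $V$ and $M$ are $O_P(1)$.

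Let $\epsilon_i=\log\langle e^{e_\theta(z_i)}\rangle$. Boundedness gives $|\epsilon_i|\le C\langle|e_\theta(z_i)|\rangle$, and hence $\sum_i\epsilon_i^2=O_P(1)$. We also have $\log r_i=e_\theta(z_i)-\epsilon_i$ and $\sum_i\log r_i\le E-\langle E\rangle$. Therefore, uniformly in $\theta$,
$$
\sum_i(r_i-1)^2\le CnD+O_P(1),\qquad \sum_i(r_i-1)\le CnD+O_P(1).
$$
Combine these with (7) and the inequality $v^{\mathsf T}(r-\mathbf 1)\le c|v|^2+|r-\mathbf 1|^2/(4c)$ for a large constant $c$. We obtain constants $\kappa,t_0>0$ and a variable $\gamma=O_P(1)$ such that
$$
\Psi(v)\le\kappa|v|^2+\gamma\quad\text{for all }v,\qquad\Psi(t\mathbf 1)\le\gamma\quad\text{for }0\le t\le t_0 .
\tag{8}
$$

The LOO log predictive density at $z_i$ is $\ell_{\theta^*}(z_i)-\epsilon_i$. Thus
$$
\sum_i\{\hat g_i-g^*(z_i)\}^2=O_P(1).
\tag{9}
$$
If $g^*=0$, then $\sigma=O_P(1)$, and we apply Theorem 3 with a constant $s\ge2/t_0$. In general $\sigma^2\le Cn$, and we apply it with $s=2^{j_0}$. In both cases $\lambda_s$ is bounded. ∎

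### C.3 Proof of Proposition 3

For $n=2$ take $I'=[-Bn,Bn]$. Otherwise let $n_0=\lfloor n^{1/4}\rfloor$ and $n'=n-n_0$. Let $g_0$ be the log predictive ratio based on the first $n_0$ observations, and condition on those observations. We bound $Pg_0$ and $P(g-g_0)$ separately.

**The first part.** We follow the idea of Romano and Wolf (2000). Let $\bar g_0$ and $\hat\varsigma$ be the sample mean and standard deviation of $g_0(z_i)$ for $i>n_0$. Let $\varsigma\le B$ be the population standard deviation, and put $z_\alpha=\Phi^{-1}(1-\alpha/2)$. Consider the interval
$$
\bar g_0\pm(z_\alpha\hat\varsigma+C_1n^{-1/8})/\sqrt{n'} .
$$
If $\varsigma\le n^{-1/8}$, Chebyshev's inequality bounds its error probability by $C_1^{-2}$.

Suppose instead that $\varsigma>n^{-1/8}$. We have $|\hat\varsigma-\varsigma|\le n^{-1/8}$ except with probability $Cn^{-1/2}$. For $C_1\ge z_\alpha+1$, the Berry–Esseen theorem then bounds the error probability by
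$$
2\Phi(-z_\alpha-n^{-1/8}/B)+Cn^{-3/8}.
$$
This is at most $\alpha(1-1/n)$ for $n\ge n_1(B,\alpha)$. Choose $C_1\ge z_\alpha+1$ so large that $C_1^{-2}\le\alpha/2$ and that the interval contains $[-B,B]$ for $n<n_1$.

**The second part.** Use the posteriors from the first $n_0$ observations as priors, and apply Section 3 to the remaining observations. Replace $f$ by $f-g_0$, $F$ by $F+B$, and $\alpha$ by $\alpha/n$. The full-data posteriors are unchanged. The proofs of Theorems 2 and 3 apply with $\hat g_i-g_0(z_i)$ in place of $\hat g_i$. They give an interval for $n'P(g-g_0)$.

Define $I'$ as $n$ times the first interval plus $n/n'$ times the second. It is valid by the union bound.

**Asymptotics.** By (S1) and (7) at sample size $n_0$, we have $\sum_i(g_0-g^*)^2(z_i)=O_P(n/n_0)$. With (9), this gives $\sigma^2=O_P(n^{3/4})$ in the second part. By convexity and (8),
$$
\Psi(t\mathbf 1_{\{i>n_0\}})\le\gamma+2\kappa t^2n_0\qquad(0\le t\le t_0/2).
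$$
Theorem 3 with $s\asymp n^{3/8}$ therefore gives radius $O_P(n^{3/8}\log n)$ for the second interval.

The two scaled centres add up to $(n/n')\sum_{i>n_0}\hat g_i=\hat\Delta+O(n_0)$. Both $\hat\varsigma$ and $\widehat{\mathrm{SE}}/\sqrt n$ converge in probability to the standard deviation of $g^*$, which is positive. ∎

## Appendix D: Lower Bounds

We use mixtures of the kind familiar from signal detection (Ingster and Suslina, 2003; Donoho and Jin, 2004). Draw $P$ from a prior and then the data from $P^n$, and let $Q$ be the resulting law. Write $\Delta_0=nP_0g$, and let KL be the divergence of $P_0^n$ from the data marginal of $Q$.

Suppose that on an event $\mathcal G$, determined by the data,
$$
Q(\Delta\ge\Delta_0+\ell\mid\text{data})\ge\varpi .
$$
For a valid interval $I$, let $\mathcal A=\mathcal G\cap\{\sup I<\Delta_0+\ell\}$. Validity under the mixture and under $P_0$ gives, respectively,
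$$
Q(\mathcal A)\le\alpha/\varpi,\qquad P_0^n(|I|\ge\ell)\ge P_0^n(\mathcal G)-P_0^n(\mathcal A)-\alpha .
\tag{10}
$$

### D.1 Proof of Proposition 4

**The predictions.** Let $N_j$ be the size of group $j$ and $T_j$ the sum of its responses, and put $\bar N=n/d$. Then $g(j,y)=\log(1+y\mu_j)$, where $\mu_j=\langle\tanh\theta_j\rangle$ has the sign of $T_j$ and $|\mu_j|\le\tanh1$.

The posterior density of $\theta_j$ is $\pi(\theta)\propto e^{\theta T_j}\cosh^{-N_j}\theta$. Integrating $\pi'$ shows that, for $T_j\ge0$,
$$
T_j-N_j\mu_j=\pi(1)(1-e^{-2T_j})\in[0,\,2T_j\pi(1)].
$$
If also $T_j\le N_j/4$, then $\pi\ge\pi(1)e^{0.06N_j}$ on $[0,1/2]$. So $\pi(1)\le1/4$ once $N_j\ge35$. By symmetry, for $N_j\ge1$,
$$
|\mu_j|\le\frac{|T_j|}{N_j},\qquad\text{and}\qquad|\mu_j|\ge\frac{|T_j|}{2N_j}\ \text{ if }N_j\ge35\text{ and }|T_j|\le N_j/4 .
\tag{11}
$$

**Upper bound.** Under $P_0$, the first inequality in (11) gives $\operatorname E\mu_j^2\le C/\bar N$. The same holds with one observation removed, so $\widehat{\mathrm{SE}}^2=O_P(d)$. The leverages are $1/N_{x_i}$, and thus
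$$
\sum_ih_i^{m/2}=O_P(d\bar N^{1-m/2})=O_P(\sqrt d).
$$
Now apply Proposition 1.

**Lower bound.** Let $\varepsilon=(1-2\alpha)/10$ and $\beta=\sqrt\varepsilon\,d^{1/4}/\sqrt n$. Give $P$ the density $1+\xi_xy\tanh\beta$ relative to $P_0$, with independent uniform signs $\xi_j$. The likelihood ratio of the mixture is $\prod_j\cosh(\beta T_j)/\cosh^{N_j}\beta$. Since $t^2/2-t^4/12\le\log\cosh t\le t^2/2$,
$$
\mathrm{KL}\le\tfrac14\beta^4\sum_j\operatorname EN_j^2\le\varepsilon^2/2 .
$$
By Pinsker's inequality, the total variation distance is at most $\varepsilon$.

Given the data, the $\xi_j$ are independent with means $\tanh(\beta T_j)$. With $\zeta_j=\operatorname{artanh}\mu_j$,
$$
\Delta-\Delta_0=\bar N\tanh\beta\;\sum_j\xi_j\zeta_j .
$$
Call $j$ good if $\bar N/2\le N_j\le2\bar N$ and $H^{-1}\le|T_j|/\sqrt{\bar N}\le H$. Choose $H=H(\varepsilon)$ so that, for large $n$, each $j$ is good with $P_0$-probability at least $1-\varepsilon/4$. Let $\mathcal G$ be the event that at least half the groups are good and $\sum_j\zeta_j^2\le Cd/(\varepsilon\bar N)$. For a suitable $C$, Markov's inequality gives $P_0^n(\mathcal G)\ge1-\varepsilon$.

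Every term $\zeta_j\tanh(\beta T_j)$ is nonnegative. By (11), each good group contributes at least $c\beta$. On $\mathcal G$, the sum $\sum_j\xi_j\zeta_j$ thus has conditional mean at least $c\beta d/2$. The ratio of its squared mean to its variance is at least $c'\beta^2n\to\infty$.

By Chebyshev's inequality, (10) holds with $\ell=c(\alpha)\sqrt d$ and $\varpi\to1$. Since $P_0^n(\mathcal A)\le\alpha/\varpi+\varepsilon$, for large $n$ we get
$$
P_0^n(|I|\ge\ell)\ge1-2\alpha-3\varepsilon\ge1/2-\alpha .\qquad∎
$$

### D.2 Proof of Proposition 5

Let $N_j$ count the observations with $x_jy=1$. Under $P_0$ these counts are independent Binomial$(n,1/2)$ variables, with probability function $\mathsf b$. The posterior mass of $j$ is proportional to $3^{N_j}$. Put $\delta=\sqrt{(\log K)/n}\to0$.

**The extremes.** Let $l_0$ be the largest integer with $K\Pr(N_1\ge l_0)\ge1$. Binomial moderate deviations give $l_0-n/2\sim n\delta/\sqrt2$. Since $\mathsf b(l)/\mathsf b(l+1)=(l+1)/(n-l)$, the logarithm of this ratio is $(\sqrt8+o(1))\delta$, uniformly for $l=l_0+O(1/\delta)$.

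Let $\omega$ be the ratio at $l_0$. Log-concavity gives
$$
\mathsf b(l_0+l)\le\mathsf b(l_0)\,\omega^{-l}\quad\text{for all integers }l .
\tag{12}
$$
Summing, we obtain $K\mathsf b(l_0)\sim\sqrt8\,\delta$ and $K\Pr(N_1\ge l_0+t/\delta)\to e^{-\sqrt8t}$. So the points $\delta(N_j-l_0)$ converge to a Poisson process with intensity $\sqrt8e^{-\sqrt8t}$.

**Concentration of the posterior.** Let $\hat\jmath$ maximise $N_j$, and let $\eta$ be the posterior mass of the other indices. For large $t$ and small $c$, with probability arbitrarily close to one, $N_{\hat\jmath}\ge l_0-t/\delta$ and $N_{\hat\jmath}$ exceeds every other count by $c/\delta$.

Only $O_P(1)$ counts exceed $l_0-2t/\delta$. By (12), the sum of $3^{N_j-l_0}$ over the remaining counts has mean $O(3^{-2t/\delta})$. It follows that
$$
1/\log(1/\eta)=O_P(\delta),\qquad\eta=o_P(\delta).
\tag{13}
$$

**Statement 1.** Uniformly in $z$, we have $g(z)=\log(1+x_{\hat\jmath}y/2)+O(\eta)$. The same expansion holds for $\hat g_i$, because $r_{a,i}\le3$. Hence
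$$
\hat\Delta-\Delta=(N_{\hat\jmath}-n/2)\log3+O(n\eta).
$$
Also $\widehat{\mathrm{SE}}\le C\sqrt n$ and $p_{\rm eff}\le Cn\eta$. The statement follows from (13) and $n\delta=\sqrt{n\log K}$.

**Statement 2.** Let $s$ be the smallest power of two that is at least $n/\min\{1/\delta,\frac12\log(1/\eta)\}$. With probability tending to one, $\sqrt n\le s\le n$, $\eta\le1/2$ and $2J\le\log(1/\eta)$.

The weights $w_i$ are nonnegative and sum to $J$. Moreover, $r_{a,i}(\hat\jmath)\le1+2\eta$, $r_{a,i}\le3$ and $r_{b,i}=1$. Therefore
$$
\psi_s\le\log(e^{2J\eta}+\eta e^{2J})\le1 .
$$
Now apply (3), with $s=O_P(n\delta)$, $\lambda_s=O(\log\log n)$, $\sigma^2\le Cn$ and $V+M\le Cn\eta$.

**Statement 3.** Let $\mathcal L(l)=e^{\delta(2l-n)}/\cosh^n\delta$ and
$$
\rho=1/\mathcal L(l_0)=K^{-(\sqrt2-1/2)+o(1)} .
$$
Declare each covariate active independently with probability $\rho$. Under $P$, let $y$ be uniform. Let the signs $x_jy$ be independent of each other and of $y$, with mean $\tanh\delta$ for active $j$ and mean zero otherwise.

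The likelihood ratio of the mixture is $\prod_j(1+Y_j-\rho)$, where $Y_j=\rho\mathcal L(N_j)=e^{2\delta(N_j-l_0)}$ has $P_0$-mean $\rho$. For $t\ge-1/2$ we have $t-\log(1+t)\le\min(t^2,|t|)$. Using (12),
$$
\mathrm{KL}\le K\rho^2+K\mathsf b(l_0)\sum_{l\in\mathbb Z}\omega^{-l}\min(e^{4\delta l},e^{2\delta l})\longrightarrow\frac{\sqrt8}{\sqrt8-2}+\frac{\sqrt8}{4-\sqrt8}<6 .
$$

If $N_{\hat\jmath}\ge l_0$, the conditional odds that $\hat\jmath$ is active are $Y_{\hat\jmath}/(1-\rho)\ge1$. When it is active,
$$
\Delta-\Delta_0=\tfrac n2\tanh\delta\,\log3+O(n\eta).
$$
Take $\mathcal G=\{N_{\hat\jmath}\ge l_0,\ \eta\le c'\delta\}$ for a small absolute constant $c'$. Then (10) holds with $\ell=n\delta/4$ and $\varpi=1/2$. Also $P_0^n(\mathcal G)\to1-e^{-1}>0.6$.

Suppose that $P_0^n(\mathcal A)\ge0.2$. The data processing inequality then gives
$$
6\ge0.2\log\frac1{Q(\mathcal A)}-\log2\ge0.2\log\frac1{2\alpha}-\log2 .
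$$
This is impossible for $\alpha$ below an absolute constant $\alpha_0$, which we take to be at most $0.1$. Hence $P_0^n(\mathcal A)<0.2$, and (10) gives $P_0^n(|I|\ge\ell)\ge0.3$. ∎
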